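# From the infrared bound to pointwise asymptotics: lattice trees in $d\ge16$ and lattice animals in $d\ge17$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Fitzner and van der Hofstad's non-backtracking lace expansion (NoBLE) is an infrared bound in Fourier space. We upgrade it, without any small parameter, to the pointwise bound $G_z(x)\le C|x|^{2-d}e^{-c|x|/\sqrt{\chi(z)}}$. We then prove that the critical two-point function is asymptotic to a multiple of $|x|^{2-d}$ for nearest-neighbour lattice trees in $d\ge16$ and lattice animals in $d\ge17$. This was known only for $d\ge27$, and the lower dimensions were posed as an open problem. We also determine the near-critical scaling function.

## 1. Introduction

Write $|x|$ for the Euclidean norm and $\langle x\rangle=1+|x|$. For $k\in\mathbb T^d=[-\pi,\pi]^d$ let $\hat f(k)=\sum_xf(x)e^{ik\cdot x}$. Integrals over $k$ include the factor $(2\pi)^{-d}$. The susceptibility of a two-point function $G_z$ is $\chi(z)=\sum_xG_z(x)$.

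A *cluster* is a finite connected subgraph of the nearest-neighbour lattice $\mathbb Z^d$, possibly a single vertex. For lattice animals all clusters are allowed, and for lattice trees only acyclic ones. With $|A|$ the number of edges of $A$, the two-point function of either model is
$$G_z(x)=\sum_{A\ni 0,x}z^{|A|},$$
and $z_c$ is the radius of convergence of $\chi$.

### Previous results

The main theorem of [1] (Theorem 2.10) states that, under assumptions on the NoBLE of a general model,
$$|\hat G_z(k)|\le \frac{K}{\chi(z)^{-1}+|k|^2}.\tag{IR}$$
The assumptions were verified, with computer assistance, for percolation in $d\ge11$ [2], and for trees in $d\ge16$ and animals in $d\ge17$ [3]. For trees and animals in these dimensions, [3, Theorem 1.1, Corollary 1.3, Theorem 1.4] give the following.

* **(F1)** (IR) holds for $z\in[z_c/2,z_c)$.
* **(F2)** For the same $z$, $\chi(z)\asymp(z_c-z)^{-1/2}$ and $\sum_x|x|^2G_z(x)\le K\chi(z)^2$. These follow from $\gamma=1/2$ and $\nu=1/4$ in the bounded-ratio sense.
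* **(F3)** For $k\ne0$ let $\hat G_{z_c}(k)=\lim_{z\uparrow z_c}\hat G_z(k)$. There is $\alpha>0$ with $|k|^2\hat G_{z_c}(k)\to\alpha$ as $k\to0$.

Less is known in $x$-space. The asymptotics $G_{z_c}(x)\sim\text{const}\,|x|^{2-d}$ were proved for sufficiently spread-out trees and animals in $d>8$ by Hara, van der Hofstad and Slade [5]. Hara [4] proved them for the nearest-neighbour models in sufficiently high dimensions; see also Liu and Slade [6].

The best explicit range is **$d\ge27$** [3, Theorem 1.5]. The paper [1] defers the $x$-space statement to [3]. There, the question whether the restriction $d\ge27$ can be removed is stated as open, directly after Theorem 1.5.

Near criticality, Liu and Slade [7] proved the bound $C\langle x\rangle^{2-d}e^{-c(z_c-z)^{1/4}|x|}$ for sufficiently spread-out trees and animals. The model-independent theorem of Duminil-Copin, Markar, Panis and Slade [8] needs a small parameter and gives the power $2-d+\varepsilon$. For percolation, near-critical bounds and scaling forms appear in [9, 10, 11].

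### New results

**Theorem 1.** Let $d\ge3$. For $z\in[z_0,z_c)$ let $G_z:\mathbb Z^d\to[0,\infty)$ be even, non-zero and exponentially decaying, at a rate that may depend arbitrarily on $z$. Suppose that $G_z(x)$ is non-decreasing and differentiable in $z$, and that $\chi(z)\to\infty$ as $z\uparrow z_c$. Assume the following for all $z\in[z_0,z_c)$.

* **(H1)** $\partial_zG_z\le\kappa(z)\,J*G_z*G_z$. Here $J\ge0$ is even and finitely supported, $\kappa>0$ is continuous, and $\int_z^{z_c}\kappa\le K/\chi(z)$.
* **(H2)** (IR) holds.
* **(H3)** $\sum_x|x|^2G_z(x)\le K\chi(z)^2$.

Then there are $c,C>0$ such that, for all $x\in\mathbb Z^d$ and $z\in[z_0,z_c)$,
$$G_z(x)\le C\langle x\rangle^{2-d}\exp\big(-c|x|/\sqrt{\chi(z)}\big).\tag{1}$$

The constant $K$ may be arbitrarily large.

**Corollary 2.** Assume the hypotheses of [1, Theorem 2.10] on $[z_I,z_c)$. Suppose also that each $G_z$ is non-negative and decays exponentially, and that (H1) holds. Then (1) holds on $[z_I,z_c)$.

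Hypothesis (H1) is the differential inequality already assumed in [1, Assumption 2.3], with its constant required to have the natural order. The extra hypotheses hold for all three models of [1] in the dimensions above. For trees and animals we check them in Section 3. For percolation, $\kappa$ is constant and (H1) follows from [12]; there (1) recovers the bound of [9].

For $m\ge0$ and $x\in\mathbb R^d\setminus\{0\}$, let
$$\mathcal C_m(x)=\int_0^\infty(4\pi s)^{-d/2}e^{-|x|^2/4s-m^2s}\,ds$$
be the Green function of $-\Delta+m^2$.

**Theorem 3.** Consider nearest-neighbour lattice trees in $d\ge16$ or lattice animals in $d\ge17$.

**(a)** For all $x$ and all $z\in[z_c/2,z_c]$,
$$G_z(x)\le C\langle x\rangle^{2-d}\exp\big(-c(z_c-z)^{1/4}|x|\big).$$

**(b)** As $|x|\to\infty$,
$$G_{z_c}(x)=\frac{\alpha\,\Gamma(d/2-1)}{4\pi^{d/2}}\,\frac{1+o(1)}{|x|^{d-2}}.$$

**(c)** Let $m(z)^2=\alpha/\chi(z)$ and $m(z_c)=0$. Uniformly in $z\in[z_c/2,z_c]$, as $|x|\to\infty$,
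$$G_z(x)=\alpha\,\mathcal C_{m(z)}(x)+o(|x|^{2-d}).$$

Part (b) lowers the threshold $27$ to $16$ and $17$. To my knowledge, (a) was not known for these nearest-neighbour models in any explicit dimension, and (c) was not known for them in any dimension.

The proofs of (a) and (b) use only (F1)–(F3) and $d>8$. They therefore apply in any dimension $d>8$ in which (F1)–(F3) are established. Part (c) also uses basic properties of the NoBLE coefficients, listed in Section 5.

We do not lower the dimensions in which (IR) itself is known. We also obtain no rate in (b), whereas a polynomial rate is known for $d\ge27$.

### Method

Theorem 1 compares two values of $z$ by means of (H1). This general strategy is also the basis of [8]. Here we iterate (H1) only a bounded number of times, until (IR) controls the remainder pointwise. The resulting large constant is absorbed by taking a large ratio of scales.

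For the asymptotics, we show that $G_z$ is close to a bounded sum of triple convolutions. Bogolyubov's argument from additive combinatorics (see [15, Chapter 4]) then makes $G_z$ almost periodic. This is enough regularity to transfer Fourier asymptotics to $x$-space.

We use the standard convolution bounds [5, Proposition 1.7]: for $a\ge b>0$,
$$\big(\langle\cdot\rangle^{-a}*\langle\cdot\rangle^{-b}\big)(x)\le
\begin{cases}C\langle x\rangle^{-b}&\text{if }a>d,\\ C\langle x\rangle^{d-a-b}&\text{if }a<d<a+b.\end{cases}\tag{2}$$

## 2. Proofs of Theorem 1 and Corollary 2

### Step 0: a change of variable

Rescale $\kappa$ and $J$ so that $\int_{z_0}^{z_c}\kappa=1$, and then increase $J(0)$ so that $J(0)\ge1$. Put
$$t=\int_z^{z_c}\kappa\in(0,1],\qquad H_t=J*G_z\ge G_z.$$
Integrating (H1) gives
$$H_t\le H_s\le H_t+\int_s^tH_u*H_u\,du\qquad(0<s<t\le1).\tag{3}$$

Let $h(t)=\sum_xH_t(x)$, which is a constant multiple of $\chi(z)$. By (3), $h$ is locally Lipschitz and $(1/h)'\le1$ almost everywhere. Since $h(t)\to\infty$ as $t\to0$, we get $h(t)\ge1/t$. With (H1), this gives $\chi(z)\asymp1/t$. Hence (H2) and (H3) imply
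$$|\hat H_t(k)|\le\frac{K_1}{t+|k|^2},\qquad\sum_x|x|^2H_t(x)\le\frac{K_1}{t^2}\tag{4}$$
for some constant $K_1$. It suffices to prove
$$H_t(x)\le C\langle x\rangle^{2-d}e^{-c_0\sqrt t|x|}.\tag{5}$$

### Step 1: exponential moments

We show that, for some $c_0>0$,
$$\sum_xe^{4c_0\sqrt t|x|}\,tH_t(x)\le C\qquad(0<t\le1).\tag{6}$$

Let $a_j(t)=\sum_xx_1^{2j}H_t(x)/(2j)!$. Fix $s\in(0,1)$ and set
$$b_j=\sup_{s\le t\le1}t^{j+1}a_j(t).$$
These numbers are finite because $H_s$ decays exponentially. All constants below are independent of $s$.

By (4), $b_0,b_1\le K_1$. Since $H_1$ decays exponentially, $a_j(1)\le B^j$ for some $B\ge1$ and all $j\ge1$. Odd moments vanish, so (3) gives
$$a_j(t)\le B^j+\int_t^1\sum_{i=0}^ja_i(u)a_{j-i}(u)\,du.$$
Since $\int_t^1u^{-j-2}du\le t^{-j-1}/(j+1)$, it follows that
$$b_j\le B^j+\frac1{j+1}\sum_{i=0}^jb_ib_{j-i}.$$
Fix an integer $q\ge\max(2,4K_1)$. For $j\ge q$, the terms $i=0$ and $i=j$ together contribute at most $b_j/2$. Therefore
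$$b_j\le2B^j+\frac2{j+1}\sum_{i=1}^{j-1}b_ib_{j-i}\qquad(j\ge q).\tag{7}$$

Apply Hölder's inequality to the moments of $tx_1^2$ under the measure $tH_t$, interpolating between orders $1$ and $q$. As $b_1\le K_1$, this gives
$$b_i\le Cb_q^{(i-1)/(q-1)}\qquad(1\le i\le q).$$
So (7) yields $b_q\le C+Cb_q^{(q-2)/(q-1)}$. The exponent is less than $1$, so $b_q\le C$. Hence $b_1,\dots,b_q\le C$.

Choose $L\ge16B$ such that $b_j\le L^j/4$ for $1\le j\le q$. For $j>q$, induction and (7) give $b_j\le L^j/8+L^j/8$. Since $s$ was arbitrary,
$$t\,a_j(t)\le(L/t)^j\qquad(j\ge1,\ 0<t\le1).$$
Summing the Taylor series gives $\sum_x\cosh(\mu x_1)\,tH_t(x)\le K_1+1$ for $\mu^2=t/(2L)$.

The same argument applies to each coordinate. Since $e^{\mu|x|/\sqrt d}\le2\sum_i\cosh(\mu x_i)$, (6) follows.

### Step 2: a high convolution power

Let $P=(tH_t)^{*d}$. By (4),
$$\|P\|_\infty\le\int_{\mathbb T^d}\Big(\frac{K_1t}{t+|k|^2}\Big)^d\,dk\le Ct^{d/2}.$$
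By (6), $\sum_{|y|\ge|x|/2}P(y)\le Ce^{-2c_0\sqrt t|x|}$. In each term of $(P*P)(x)$, one of the two arguments has length at least $|x|/2$. Thus, with $n=2d$,
$$(tH_t)^{*n}(x)\le Ct^{d/2}e^{-2c_0\sqrt t|x|}.\tag{8}$$

### Step 3: a contraction between scales

Let $p=d-\frac54$ and
$$v(t)=t^{3/8}\sup_x\langle x\rangle^pe^{c_0\sqrt t|x|}H_t(x).$$
We prove that $v$ is bounded on $(0,1]$.

Let $\theta\in(0,1)$, $s=\theta t$, $f=tH_s$ and $g=tH_t$. By (3), $g\le f\le g+f*f$. We claim that
$$f\le4^n\Big(\sum_{i=1}^{n-1}g^{*i}+f^{*n}\Big).\tag{9}$$
To see this, start from $f$. In each round, replace every term $g^{*i}*f^{*j}$ with $j\ge1$ and $i+j<n$ by its upper bound
$$g^{*(i+1)}*f^{*(j-1)}+g^{*i}*f^{*(j+1)}.$$
Each replacement raises $2i+j$ by one, so there are at most $2n$ rounds and at most $4^n$ final terms. A final term is either some $g^{*i}$ with $i<n$, or has $i+j=n$ and is at most $f^{*n}$. This proves (9).

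We have $\langle y_1+\dots+y_i\rangle^p\le i^p\sum_l\langle y_l\rangle^p$. Bound the factor carrying the polynomial weight in the supremum norm, and the other factors by (6). Since $s\le t$, for $i<n$ we get
$$\langle x\rangle^pe^{c_0\sqrt s|x|}g^{*i}(x)\le Ct^{5/8}v(t).$$
Applying (8) at $s$ gives
$$\langle x\rangle^pe^{c_0\sqrt s|x|}f^{*n}(x)\le C\theta^{-n}s^{(d-p)/2}=C\theta^{-n}s^{5/8}.$$
Insert these bounds in (9) and multiply by $s^{3/8}/t$. The result is
$$v(\theta t)\le C_*\theta^{3/8}v(t)+C_*\theta^{1-n},$$
where $C_*$ depends on neither $t$ nor $\theta$.

Fix $\theta$ with $C_*\theta^{3/8}\le\frac12$. By (6), $v$ is bounded on $[\theta,1]$. Iteration shows that it is bounded on $(0,1]$. That is,
$$H_t(x)\le Ct^{-3/8}\langle x\rangle^{5/4-d}e^{-c_0\sqrt t|x|}.\tag{10}$$

### Step 4: the sharp power

Let $\tau=\langle x\rangle^{-2}$. If $t\ge\tau$, then (10) already gives (5).

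Suppose $t<\tau$. Since $p<d<2p$, (10) and (2) give $(H_u*H_u)(x)\le Cu^{-3/4}\langle x\rangle^{5/2-d}$. By (3),
$$H_t(x)\le H_\tau(x)+C\tau^{1/4}\langle x\rangle^{5/2-d}\le C\langle x\rangle^{2-d}.$$
Here $\sqrt t|x|\le1$, so (5) holds in this case too. This proves Theorem 1. ∎

### Proof of Corollary 2

Monotonicity, differentiability, symmetry and the divergence of $\chi$ are part of the setting of [1]. Hypothesis (H2) is the conclusion of [1, Theorem 2.10]. It remains to check (H3).

The NoBLE writes $\hat G_z=\hat\Phi_z/(1-\hat F_z)$. The bootstrap in [1] shows that the bounds of its Assumption 2.7 hold uniformly on $[z_I,z_c)$. In particular $\hat\Phi_z\ge c>0$, and the second derivatives of $\hat\Phi_z$ and $\hat F_z$ are uniformly bounded. Their gradients vanish at $0$ by symmetry. Hence
$$\sum_x|x|^2G_z(x)=-\Delta\hat G_z(0)=-\frac{\chi(z)\,\Delta\hat\Phi_z(0)+\chi(z)^2\,\Delta\hat F_z(0)}{\hat\Phi_z(0)}\le C\chi(z)^2.\qquad∎$$

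## 3. Proof of Theorem 3(a)

From now on $G_z$ is the tree or animal two-point function, $d\ge9$, and (F1)–(F3) hold. The *weight* of a cluster $A$ is $z^{|A|}$. The next lemma is standard (cf. [13]).

**Lemma 4.** The total weight of clusters containing edge-disjoint paths from $u_i$ to $v_i$, for $1\le i\le n$, is at most $\prod_iG_z(v_i-u_i)$. In particular,
$$\sum_{A\ni a,b,c}z^{|A|}\le\sum_uG_z(a-u)G_z(b-u)G_z(c-u).\tag{11}$$

*Proof.* Start with the $n$ paths as pieces, and repeatedly add an unused edge of $A$ to a piece that it touches. This writes $A$ as an edge-disjoint union of clusters $A_i\ni u_i,v_i$. These clusters determine $A$, which proves the first claim. For (11), note that a cluster containing $a,b,c$ contains edge-disjoint paths to these points from some vertex $u$. ∎

A cluster has at most $d$ times as many edges as vertices. So (11) gives
$$z\,\partial_zG_z(x)\le d\sum_y\sum_{A\ni0,x,y}z^{|A|}\le d\,\chi(z)\,(G_z*G_z)(x).$$
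Take $z_0=z_c/2$, $J=\delta_0$ and $\kappa(z)=d\,\chi(z)/z$. By (F2),
$$\int_z^{z_c}\kappa\le C(z_c-z)^{1/2}\le C/\chi(z),$$
so (H1) holds. For $z<z'<z_c$ we have $G_z(x)\le(z/z')^{|x|}\chi(z')$, so $G_z$ decays exponentially. Hypotheses (H2) and (H3) are contained in (F1) and (F2).

Theorem 1 and (F2) now give (a) for $z<z_c$. Monotone convergence gives it at $z_c$. ∎

## 4. The two-point function is almost periodic

Let $\Omega_R=\{x\in\mathbb Z^d:R/2\le|x|\le2R\}$. Let $\mathcal P_M$ be the set of functions $\sum_{j=1}^Mc_je^{ik_j\cdot x}$ with $|c_j|\le M$ and arbitrary frequencies $k_j\in\mathbb R^d$.

**Proposition 5.** For each $\varepsilon>0$ there is $M$ with the following property. For all sufficiently large $R$ and all $z\in[z_c/2,z_c]$, some $P\in\mathcal P_M$ satisfies $|R^{d-2}G_z-P|\le\varepsilon$ on $\Omega_R$.

Put $\rho(x)=\langle x\rangle^{2-d}$. By (a) and (2), $G_z\le C\rho$ and $\rho^{*j}(x)\le C\langle x\rangle^{2j-d}$ for $j\le3$. Below, $\eta_r$ denotes a quantity that depends only on $r$ and tends to $0$ as $r\to\infty$.

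We use the following observation twice. Suppose $0\le Q_r\le C\langle\cdot\rangle^{-d-1}$ and $Q_r\to0$ pointwise as $r\to\infty$. Then $Q_r\le\eta_r\langle\cdot\rangle^{-d-1/2}$, and (2) gives
$$(Q_r*\rho^{*j})(x)\le C\eta_r\langle x\rangle^{2j-d}\qquad(j=2,3).\tag{12}$$

### 4.1 There are many pivotal edges

An edge of a cluster $A\ni0,x$ is *pivotal* if its removal separates $0$ from $x$. Let $N=N(A,x)$ be the number of pivotal edges.

**Lemma 6.**
$$\lim_{\delta\downarrow0}\ \limsup_{R\to\infty}\ \max_{x\in\Omega_R}\ R^{d-2}\sum_{A\ni0,x:\ N\le\delta R^2}z_c^{|A|}=0.$$

*Proof.* Deleting the pivotal edges leaves $N+1$ components, ordered from $0$ to $x$. Each component $S$ has an entrance $a$, which is $0$ or an endpoint of the preceding pivotal edge. Likewise it has an exit $b$. No edge of $S$ separates $a$ from $b$, since such an edge would be pivotal. By Menger's theorem, $S$ contains two edge-disjoint paths from $a$ to $b$. We take them trivial if $a=b$.

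Fix $r\ge1$ and $z<z_c$. We bound the total weight of pairs $(A,y)$ with $0,x,y\in A$ and $N\le\delta R^2$. For each pair, make the following choices by a fixed rule:

* $S$ is the component containing $y$, with entrance $a$ and exit $b$;
* $\Gamma$ is the union of two edge-disjoint paths from $a$ to $b$ in $S$;
* $B$ is the component of $y$ after the edges of $\Gamma$ are deleted from $S$;
* $v$ is a vertex common to $B$ and $\Gamma$, which exists because $S$ is connected.

*Case 1: $|v-a|\le r$.* Form $A'$ from $A$ by deleting the edges of $B$ and the vertices of $B$ not on $\Gamma$. Then $A'$ is a cluster containing $0$ and $x$. Because $\Gamma$ is retained, $A'$ has the same pivotal edges and entrances as $A$.

Given $A'$, there are therefore at most $(\delta R^2+1)(2r+1)^d$ possibilities for $v$. The cluster $A$ is the edge-disjoint union of $A'$ and $B$. Given $v$, the sum of $z^{|B|}$ over $(B,y)$ is at most $\chi(z)$. So this case contributes at most
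$$(\delta R^2+1)(2r+1)^d\chi(z)G_z(x).$$

*Case 2: $|v-a|>r$.* Now $A$ contains edge-disjoint paths
$$0\to a,\quad a\to b,\quad a\to v,\quad v\to b,\quad b\to x,\quad v\to y.$$
By Lemma 4, this case contributes at most $C\chi(z)(Q_r*\rho^{*2})(x)$, where
$$Q_r(u)=\rho(u)\sum_{|w|>r}\rho(w)\rho(u-w)\le C\langle u\rangle^{6-2d}.$$
So (12) applies.

Adding the two cases gives, for $x\in\Omega_R$,
$$\sum_{A\ni0,x:\ N\le\delta R^2}|A|z^{|A|}\le C\chi(z)R^{4-d}\big[(\delta+R^{-2})r^d+\eta_r\big].$$

Fix $L\ge1$, and for large $R$ let $z_1=z_c-(L/R)^4$. We use the identity
$$z_c^{|A|}=z_1^{|A|}+\int_{z_1}^{z_c}|A|z^{|A|-1}\,dz.$$
By (a), $G_{z_1}(x)\le CR^{2-d}e^{-cL}$. By (F2), $\int_{z_1}^{z_c}\chi\le CL^2R^{-2}$. Hence
$$R^{d-2}\sum_{A\ni0,x:\ N\le\delta R^2}z_c^{|A|}\le Ce^{-cL}+CL^2\big[(\delta+R^{-2})r^d+\eta_r\big].$$
Let $R\to\infty$, $\delta\to0$, $r\to\infty$ and $L\to\infty$, in this order. ∎

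### 4.2 Cutting at two pivotal edges

For $j\ge0$ define
$$W_j(x)=\sum_{A\ni0,x}\binom N2e^{-jN/R^2}z^{|A|}.$$

**Lemma 7.** The following hold on $\Omega_R$, uniformly in $z\le z_c$ and $j\ge0$. First, $W_0\le CR^{6-d}$. Second, for each $r\ge1$, the function $W_j$ is within $C(\eta_r+R^{-1})R^{6-d}$ of a sum of at most $n_r$ functions $f_1*f_2*f_3$ with $0\le f_i\le C\rho$. The number $n_r$ depends only on $r$ and $d$.

*Proof.* A *chain* consists of two directed edges $(u,u')$, $(v,v')$ and three clusters
$$A_1\ni0,u,\qquad A_2\ni u',v,\qquad A_3\ni v',x.$$
Its weight is $z^{|A_1|+|A_2|+|A_3|+2}$. A unit shift changes $\rho$ by a bounded factor, so all chains together have weight at most $C\rho^{*3}(x)$.

Cutting at two pivotal edges is a weight-preserving bijection. It maps clusters $A\ni0,x$ with a marked pair of pivotal edges onto chains whose three clusters are pairwise vertex-disjoint. This proves the bound on $W_0$.

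Let $N_i$ be the number of edges of $A_i$ that are pivotal for its two marked points. For a disjoint chain, $N=N_1+N_2+N_3+2$. So $W_j$ is the total weight of disjoint chains, each counted with the extra factor
$$e^{-j(N_1+N_2+N_3+2)/R^2}\le1.$$

Call a chain *admissible* if $A_1$ and $A_2$ share no vertex within distance $r$ of $u$, and $A_2$ and $A_3$ share no vertex within distance $r$ of $v$. Let $\widetilde W_j$ be the same weighted sum, taken over admissible chains.

Admissibility is determined by the intersections of the four vertex sets
$$A_1-u,\qquad A_2-u,\qquad A_2-v,\qquad A_3-v$$
with the ball of radius $r$ about $0$. The number $n_r$ of possibilities for these four intersections is finite. Fix an admissible one. By translation invariance, the sums over $A_1$, over $(u',A_2)$ and over $(v',A_3)$ give factors $f_1(u)$, $f_2(v-u)$ and $f_3(x-v)$, with $0\le f_i\le C\rho$. Summing over $u,v$ gives $(f_1*f_2*f_3)(x)$. Thus $\widetilde W_j$ has the required form.

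Every disjoint chain is admissible. An admissible chain that is not disjoint falls under at least one of three cases.

*(i) $A_1$ and $A_2$ share a vertex $w$ with $|w-u|>r$.* Apply (11) to $A_1\ni0,u,w$ and to $A_2\ni u',v,w$, and let $y$ be the difference of the two branch points. The total weight is at most $C(Q'_r*\rho^{*3})(x)$, where
$$Q'_r(y)=\sum_{u,w:\ |w-u|>r}\rho(u)\rho(y-u)\rho(w)\rho(y-w)\le C\langle y\rangle^{8-2d}.$$
Since $d\ge9$, (12) bounds this weight by $C\eta_rR^{6-d}$.

*(ii) $A_2$ and $A_3$ share a vertex $w$ with $|w-v|>r$.* The same bound holds by symmetry.

*(iii) $A_1$ and $A_3$ share a vertex $w$.* Apply (11) to $A_1$ and to $A_3$. The two branch points are joined by three lines through $u,v$ and by two lines through $w$. So the total weight is at most $C(Q*\rho^{*2})(x)$, where
$$Q(y)=\rho^{*3}(y)\,\rho^{*2}(y)\le C\langle y\rangle^{10-2d}\le C\langle y\rangle^{1-d}.$$
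By (2), this weight is at most $CR^{5-d}$.

Hence $0\le\widetilde W_j-W_j\le C(\eta_r+R^{-1})R^{6-d}$ on $\Omega_R$. ∎

### 4.3 Triple convolutions

This lemma is Bogolyubov's argument, preceded by a truncation.

**Lemma 8.** For each $\varepsilon>0$ there is $M$ with the following property. If $R\ge M$ and $|f_1|,|f_2|,|f_3|\le\rho$, then some $P\in\mathcal P_M$ satisfies $|R^{d-6}f_1*f_2*f_3-P|\le\varepsilon$ on $\Omega_R$.

*Proof.* Let $\delta\le1/4$ and $R\ge1/\delta$. Let $g_i$ be $f_i$ restricted to $\delta R\le|y|\le R/\delta$. For $x\in\Omega_R$, replacing each $f_i$ by $g_i$ changes the convolution by at most
$$3\sum_{|y|<\delta R\ \text{or}\ |y|>R/\delta}\rho(y)\rho^{*2}(x-y)\le C(\delta^2+\delta^{d-6})R^{6-d}.$$
Fix $\delta$ so that this is at most $\frac\varepsilon2R^{6-d}$.

Let $L=\lceil8R/\delta\rceil$. On $\Omega_R$, the convolution $g_1*g_2*g_3$ agrees with the corresponding convolution on $(\mathbb Z/L\mathbb Z)^d$. For $k\in\frac{2\pi}L\{0,\dots,L-1\}^d$ put
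$$\gamma_i(k)=(\delta R)^{d-2}L^{-d}\hat g_i(k).$$
Since $|g_i|\le(\delta R)^{2-d}$, Parseval's identity gives $\sum_k|\gamma_i(k)|^2\le1$. By Fourier inversion,
$$R^{d-6}(g_1*g_2*g_3)(x)=D\sum_k\gamma_1(k)\gamma_2(k)\gamma_3(k)e^{-ik\cdot x},$$
where $D=R^{d-6}L^{2d}(\delta R)^{6-3d}$ is at most a constant $C_\delta$.

Let $\zeta=\varepsilon/(2C_\delta)$. By Cauchy–Schwarz, the terms with $|\gamma_1(k)|\le\zeta$ contribute at most $\varepsilon/2$. There are at most $\zeta^{-2}$ other terms, and each has a coefficient of modulus at most $C_\delta$. Let $P$ be their sum. ∎

### 4.4 Proof of Proposition 5

For $\delta>0$ let $\varphi(s)=2/\max(s,\delta)^2$. Then
$$R^{-4}\binom N2\varphi(N/R^2)=\frac{N(N-1)}{\max(N,\delta R^2)^2}.$$
This lies in $[0,1]$, and it equals $1-1/N$ when $N>\delta R^2$.

The function $\varphi$ is continuous on $[0,\infty)$ and tends to $0$ at infinity. By the Weierstrass theorem in the variable $e^{-s}$, there are $c_0,\dots,c_\ell$, depending only on $\delta$, such that
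$$\Big|\varphi(s)-\sum_{j=0}^\ell c_je^{-js}\Big|\le\delta\qquad(s\ge0).$$
Therefore
$$\Big|G_z(x)-R^{-4}\sum_{j=0}^\ell c_jW_j(x)\Big|\le\sum_{A\ni0,x:\ N\le\delta R^2}z_c^{|A|}+\frac{G_{z_c}(x)}{\delta R^2}+\delta R^{-4}W_0(x).$$

We now fix the parameters in order.

1. By Lemmas 6 and 7 and part (a), choose $\delta$ so that the right side is at most $\frac\varepsilon3R^{2-d}$ on $\Omega_R$ for all large $R$. This fixes $\ell$ and the $c_j$.
2. By Lemma 7, choose $r$ so that, for all large $R$, the function $R^{d-6}\sum_jc_jW_j$ is within $\varepsilon/3$ of a linear combination of functions $R^{d-6}f_1*f_2*f_3$ with $|f_i|\le\rho$. The number of terms and their coefficients are bounded independently of $R$ and $z$.
3. Apply Lemma 8 to each term, with total error at most $\varepsilon/3$.

The resulting sum lies in $\mathcal P_M$ for some $M$ independent of $R$ and $z$. ∎

## 5. Proofs of Theorem 3(b) and (c)

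Write $\lambda=\lambda(z,k)=m(z)^2+|k|^2$. By (F1), $|\hat G_z(k)|\le C/\lambda$ for $z\in[z_c/2,z_c]$ and $k\neq0$. By dominated convergence, the Fourier inversion formula holds also at $z=z_c$.

**Proposition 9.** Let $Z\subset[z_c/2,z_c]$. Suppose that
$$\lambda\,\hat G_z(k)\to\alpha\quad\text{as }\lambda\to0,\text{ uniformly over }z\in Z\text{ and }k\ne0.\tag{U}$$
Then $G_z(x)=\alpha\,\mathcal C_{m(z)}(x)+o(|x|^{2-d})$ as $|x|\to\infty$, uniformly in $z\in Z$.

*Proof.* Fix $\varepsilon\in(0,1/4)$. Let $R=|x|$ be large, let $z\in Z$, and write $m=m(z)$. Take $M$ and $P=\sum_jc_je^{ik_j\cdot x}$ from Proposition 5.

Divide the unit circle into $\lceil2\pi M^2/\varepsilon\rceil$ equal arcs. By the pigeonhole principle, there is a set $U\subset\{y\in\mathbb Z^d:|y|\le\varepsilon R\}$ on which each $e^{ik_j\cdot y}$ stays in a single arc, and
$$|U|\ge\beta R^d.$$
Here $\beta\in(0,1]$ depends on $\varepsilon$ but not on $x$ or $z$.

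Let $Y$ be the difference of two independent uniform points of $U$. Then $x+Y\in\Omega_R$ and $|P(x+Y)-P(x)|\le\varepsilon$. Hence
$$|G_z(x)-\mathbb E\,G_z(x+Y)|\le3\varepsilon R^{2-d}.\tag{13}$$

Let $\psi(k)=\mathbb E\,e^{-ik\cdot(x+Y)}$. The characteristic function of $Y$ is non-negative, so
$$|\psi|\le1,\qquad\int_{\mathbb T^d}|\psi|\,dk=\mathbb P(Y=0)=1/|U|.$$
Put $\tau=\varepsilon\beta R^2$, and write $\mathbb E\,G_z(x+Y)=I_1+I_2+I_3$, where
$$I_1=\int_{\mathbb T^d}\hat G_z\,(1-e^{-\tau\lambda})\,\psi\,dk,$$
$$I_2=\int_{\mathbb R^d}\Big(\hat G_z\mathbf 1_{\mathbb T^d}-\frac\alpha\lambda\Big)e^{-\tau\lambda}\psi\,dk,\qquad
I_3=\int_{\mathbb R^d}\frac\alpha\lambda e^{-\tau\lambda}\psi\,dk.$$

*The term $I_1$.* Since $|\hat G_z|(1-e^{-\tau\lambda})\le C\tau$, we have
$$|I_1|\le C\tau/|U|\le C\varepsilon R^{2-d}.$$

*The term $I_2$.* By (U) and (F1), the bracket is at most $\omega(\lambda)/\lambda$ in absolute value. Here $\omega$ is bounded, does not depend on $z\in Z$, and tends to $0$ at $0$. So, for fixed $\varepsilon$ and $R\to\infty$,
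$$|I_2|\le\sup_{s>0}\big[\omega(s)e^{-\tau s/2}\big]\int_{\mathbb R^d}|k|^{-2}e^{-\tau|k|^2/2}\,dk=o(\tau^{1-d/2})=o(R^{2-d}).$$

*The term $I_3$.* Using $\lambda^{-1}e^{-\tau\lambda}=\int_\tau^\infty e^{-s\lambda}\,ds$, we get
$$I_3=\alpha\,\mathbb E\int_\tau^\infty(4\pi s)^{-d/2}e^{-|x+Y|^2/4s-m^2s}\,ds.$$
Since $|x+Y|\ge R/2$, the integrand is at most $CR^{-d}$ for every $s>0$. Extending the integral down to $0$ therefore costs at most $C\tau R^{-d}\le C\varepsilon R^{2-d}$. Also $|Y|\le2\varepsilon R$ and
$$|\nabla\mathcal C_m(y)|\le|\nabla\mathcal C_0(y)|\le C|y|^{1-d}.$$
Thus $|I_3-\alpha\,\mathcal C_m(x)|\le C\varepsilon R^{2-d}$.

Together with (13), these bounds give
$$\limsup_{|x|\to\infty}\ \sup_{z\in Z}\ |x|^{d-2}\big|G_z(x)-\alpha\,\mathcal C_{m(z)}(x)\big|\le C\varepsilon.$$
The constant $C$ does not depend on $\varepsilon$, so the proposition follows. ∎

**Proof of (b).** For $Z=\{z_c\}$, condition (U) is exactly (F3). Proposition 9 gives (b), because
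$$\mathcal C_0(x)=\frac{\Gamma(d/2-1)}{4\pi^{d/2}}|x|^{2-d}.\qquad∎$$

**Proof of (c).** We verify (U) for $Z=[z_c/2,z_c]$. Let $g_z=G_z(0)$, which increases to a finite limit as $z\uparrow z_c$. The NoBLE gives
$$\hat G_z=g_z\,\frac{\hat\Phi_z}{1-\hat F_z}.$$
By [1, Section 1.3], $\hat\Phi_z(k)$ and $\hat F_z(k)$ are fixed rational functions of the $e^{\pm ik_l}$, of a parameter $\mu_z$, and of the Fourier transforms of finitely many coefficients $\Xi_z,\Xi_z^\iota,\Psi_z^\iota,\Pi_z^{\iota,\kappa}$. The only denominator is the determinant of a $2d\times2d$ matrix. We use three facts from [1, 3].

1. Each coefficient is an alternating sum $\sum_n(-1)^nX_z^{(n)}(x)$ times a normalisation by one-point functions. The normalisation has a positive finite limit at $z_c$. Each $X_z^{(n)}(x)$ is a generating function of configurations, hence a power series in $z$ with non-negative coefficients [3, Section 3].
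2. The sum $\sum_n\sum_x(1+|x|^2)X_z^{(n)}(x)$ stays bounded as $z\uparrow z_c$. This is contained in [1, Assumptions 4.2 and 4.3], which are verified in [3].
3. The parameter $\mu_z$ converges as $z\uparrow z_c$, the matrix is invertible for all $k$ up to and including $z=z_c$, and $\hat\Phi_z\ge c>0$ near $z_c$ [1, Sections 1.4.2 and 4.3, Assumption 2.7].

By facts 1 and 2 and monotone convergence, each coefficient converges as $z\uparrow z_c$ in the norm $\sum_x(1+|x|^2)|f(x)|$. Its Fourier transform therefore converges in $C^2(\mathbb T^d)$. By fact 3, $E_z=1/\hat G_z$ then converges in $C^2(\mathbb T^d)$ to a function $E_{z_c}$.

These functions are even, with $E_z(0)=1/\chi(z)=m(z)^2/\alpha$ and $E_{z_c}(0)=0$. Taylor's theorem applied to $E_z-E_{z_c}$ gives
$$\big|E_z(k)-m(z)^2/\alpha-E_{z_c}(k)\big|\le C\|E_z-E_{z_c}\|_{C^2}\,|k|^2.$$
By (F3), $E_{z_c}(k)=|k|^2/\alpha+o(|k|^2)$.

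The limit $\lambda\to0$ forces both $z\to z_c$ and $k\to0$. Hence $E_z(k)=\lambda/\alpha+o(\lambda)$, which is (U). Proposition 9 now gives (c). ∎
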